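\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\P{\mathbb{P}}
\renewcommand\H{\mathbb{H}}
\newcommand\E{\mathbb{E}}
\newcommand\I{\mathbb{I}}
\newcommand\F{\mathbb{F}}
\newcommand\A{\mathcal{A}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Sum decompositions and orbital diameters]{Sum decompositions in bounded exponent, and orbital diameters of affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

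\begin{abstract}
The Liebeck--Nikolov--Shalev conjecture, now a theorem, says that a non-abelian finite simple group is a product of about as few conjugates of a given subset as counting permits. We solve the corresponding problem for irreducible modules in bounded characteristic, up to logarithmic factors that cannot all be removed: if $G$ acts irreducibly on $V=\F_p^d$ and $A\subset V$ has at least two elements, then $V$ is a sum of $O_p\big(\frac{\log|V|}{\log|A|}\log^{O_p(1)}(2d)\big)$ sets $gA$. This determines the orbital diameter of every primitive affine group of bounded characteristic to the same accuracy. Without any symmetry, we show that the diameter of any Cayley graph of an abelian group $V$ of bounded exponent is given, up to a power of $\log\log|V|$, by the counting bound in some quotient of $V$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The sum decomposition problem}

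Let $V$ be a non-trivial finite abelian group, and let $\A$ be a non-empty family of non-empty subsets of $V$. Define the \emph{covering number} $\cov(\A)$ to be the least $n$ for which
$$ A_1+\dots+A_n=V$$
for some $A_1,\dots,A_n\in\A$, with repetition allowed, or $\infty$ if there is no such $n$. When $\A$ consists of a single set $A$ containing $0$, this is the diameter of the directed Cayley graph of $A$. Comparing cardinalities gives the \emph{counting bound}
\begin{equation}\label{count}
\cov(\A)\geq\frac{\log|V|}{\max_{A\in\A}\log|A|}.
\end{equation}

In a non-abelian finite simple group, the analogous bound for the family of conjugates of a set $A$ is sharp up to an absolute constant. For normal sets this is a theorem of Liebeck and Shalev \cite{ls}. For arbitrary sets it was conjectured by Liebeck, Nikolov and Shalev \cite{lns}, and proved in \cite{glps}, \cite{lif}. The same question for the abelian chief factors of a finite group reads as follows. Let $G\leq\GL(V)$ act irreducibly on $V=\F_p^d$, let $A\subset V$ with $|A|\geq2$, and put
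\begin{equation}\label{Ldef}
L\coloneqq\frac{\log|V|}{\log|A|}.
\end{equation}
How close is the covering number of $\{gA:g\in G\}$ to $L$?

The most studied case is that of an orbit. The \emph{orbital diameter} $\diam(V,G)$ of the primitive affine group $V\rtimes G$ is the largest covering number of a set $O\cup(-O)\cup\{0\}$, where $O$ is a non-zero orbit of $G$. Liebeck, Macpherson and Tent \cite{lmt} investigated the families of primitive groups in which the orbital diameter stays bounded. Mar\'oti and Skresanov \cite{ms} bounded $\diam(V,G)$ in terms of $d$ and $\log|V|/\log|G|$, and Skresanov \cite{sk} bounded it by a polynomial in $d$ when $p$ divides $|G|$. For abelian $G$ one has Waring's problem in a finite field, where sum-product estimates give a bound exponential in $L$; see \cite{cc}. The case where $A$ is a subspace is studied in \cite{js}. For fixed $p$ and general $G$ and $A$, we know of nothing in the literature that improves on the order of the elementary upper bound $(p-1)d$, which comes from choosing a basis inside the orbit of a non-zero element of $A-A$.

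\subsection{Near-optimality of the counting bound}

We show that in bounded characteristic the counting bound is always correct up to logarithms. Let $t$ be the size of the smallest non-zero orbit of $G$ on the dual of $V$, and write
$$ L_*\coloneqq\frac{\log|V|}{\log(t+1)}.$$
Both $L$ and $L_*$ lie between $1$ and $d\log_2p$.

\begin{theorem}[Sum decomposition]\label{irred}
Let $G$ act irreducibly on $V=\F_p^d$, let $A\subset V$ with $|A|\geq2$, and set $a\coloneqq\log_2(p+1)$. Let $g_1,g_2,\dots$ be independent uniform elements of $G$.
\begin{itemize}
\item[(i)] (Growth) If $0<\eps<1$ and $n\geq C_{p,\eps}L\log^a(2L)$, then
$$\E\log|g_1A+\dots+g_nA|\geq(1-\eps)\log|V|.$$
\item[(ii)] (Covering) If $n\geq C_pL\log^a(2L)\log^a(2L_*)$, then
$$ g_1A+\dots+g_nA=V$$
with probability at least $1/2$.
\end{itemize}
The constants depend only on their subscripts.
\end{theorem}

Applying (ii) and \eqref{count} to the invariant sets $O\cup(-O)\cup\{0\}$ gives the following.

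\begin{corollary}[Orbital diameter]
Let $G$ act irreducibly on $V=\F_p^d$, and let $s$ be the size of its smallest non-zero orbit. Then
$$\frac{\log|V|}{\log(2s+1)}\leq\diam(V,G)\ll_p\frac{\log|V|}{\log(2s+1)}\log^{2a}(2d).$$
\end{corollary}

If $t=s$, as happens when $V$ is self-dual, then the dimension drops out altogether: the upper bound becomes $O_p(L_*\log^{2a}(2L_*))$. In general, and in contrast to the case of simple groups, some logarithmic loss has to occur.

\begin{example}
Let $\Omega\coloneqq\F_2^r\setminus\{0\}$, and let $G\coloneqq\F_{p^2}^\times\wr\GL_r(\F_2)$ act on $V\coloneqq\F_{p^2}^\Omega$ by scaling and permuting coordinates. This action is irreducible over $\F_p$, and $d=2(2^r-1)$.

If $A$ consists of the vectors with at most one non-zero coordinate, then $d/2$ summands are needed, while $L\asymp_p d/\log d$. If instead $A$ consists of the vectors vanishing on a fixed hyperplane of $\F_2^r$, then $L<2$, but $r$ summands are needed, since fewer than $r$ hyperplanes have a non-zero point in common. In both cases the covering number is $\gg_p L\log d$.
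\end{example}

The dependence on $p$ is also unavoidable, as the set $\{0,1\}\subset\F_p$ shows.

For a family with no symmetry, \eqref{count} can be far from the truth, since the sets may be small modulo a subgroup. Our second theorem says that this is essentially the only obstruction. Write $\pi_W\colon V\to V/W$ for the quotient map.

\begin{definition}[Quotient counting bound]
We set
$$\kappa(\A)\coloneqq\max_{W}\frac{\log|V/W|}{\max_{A\in\A}\log|\pi_W(A)|}\in[1,\infty],$$
where $W$ runs over the proper subgroups of $V$.
\end{definition}

\begin{theorem}[Arbitrary families]\label{general}
Suppose that $mV=\{0\}$ for some $m\geq2$, and set $a\coloneqq\log_2(m+1)$. Then for every family $\A$, with $\kappa\coloneqq\kappa(\A)$, one has
$$\kappa\leq\cov(\A)\ll_m\kappa\log^a(2\kappa)\log^{a+1}(2+\log|V|).$$
\end{theorem}

For instance, the diameter of any connected Cayley graph of $\F_2^d$ is within a factor $O(\log^{4.17}(2d))$ of its quotient counting bound. One may view this as a counterpart for sumsets of the subspace flatness theorem of Reis and Rothvoss \cite{rr}, which goes back to a question of Kannan and Lov\'asz and compares the covering radius of a lattice with volume bounds in its projections. We do not determine the best power of the logarithm in either theorem. It seems possible that $\cov(\A)\ll_m\kappa(\A)\log(2+\log|V|)$ always holds.

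The closest earlier argument is that of Polcyn, Reiher and Schoen \cite{prs} on Bogolyubov's lemma. We prove a Shannon entropy variant of their main inequality. Its input and output are of the same type, so it can be iterated, and it converges quadratically. This is done in Sections \ref{entropy-sec} and \ref{subgroup-sec}. In Sections \ref{general-sec} and \ref{irred-sec} the outcome is applied twice, first in $V$ to make the sumset large, and then in the dual group to fill it in. Neither the classification of finite simple groups nor the polynomial Freiman--Ruzsa theorem \cite{ggmt} is needed.

\subsection{Notation}

From now on $mV=\{0\}$, with $m=p$ in the setting of Theorem \ref{irred}, and
$$ k\coloneqq m+1,\qquad a\coloneqq\log_2k,\qquad D\coloneqq\log|V|.$$
Logarithms are natural unless marked otherwise. Constants implied by $O(\cdot)$ and $\ll$ may depend on $m$. Random variables have finite range, and $\H$ and $\I$ denote Shannon entropy and mutual information. For a law $\mu$ we write $\H[\mu]$ for its entropy. The dual group $\widehat V$ is written additively, $\chi_\xi$ is the character attached to $\xi\in\widehat V$, and $\widehat f(\xi)\coloneqq\sum_xf(x)\overline{\chi_\xi(x)}$.

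\section{Entropy of sums and of repeated observations}\label{entropy-sec}

\begin{definition}[Sources]
A \emph{source} is a $V$-valued random variable $X$ together with a further random variable $Z$, its \emph{label}. Entropies of sources are always conditioned on the label. Thus $\H[X]$ means $\H[X|Z]$, and for a subgroup $W$ we put $\H_W[X]\coloneqq\H[\pi_W(X)|Z]$.
\begin{itemize}
\item[(i)] The sum $X+Y$ of two sources is formed from independent copies of them, and carries both labels. We write $X^{+n}$ for the sum of $n$ copies of $X$, with $X^{+0}\coloneqq0$.
\item[(ii)] If $(X_1,Z_1),\dots,(X_j,Z_j)$ are independent copies of $(X,Z)$, then $X^{\wedge j}$ is the variable $X_1$ with the label
$$(Z_1,\dots,Z_j,X_2-X_1,\dots,X_j-X_1).$$
\item[(iii)] The \emph{increment} of $X$ over a source $B$ is
$$\iota(X;B)\coloneqq\H[X+B]-\H[B].$$
\end{itemize}
\end{definition}

A random variable or a law on $V$ is regarded as a source with constant label. The increment equals $\I[X:X+B]$, conditioned on the labels, and so is non-negative. The source $X^{\wedge j}$ describes the uncertainty that remains about a point of $V$ after observing it $j$ times with additive noise $X$. The labels of $(X^{\wedge i})^{\wedge j}$ and $X^{\wedge ij}$ determine each other, so we identify these two sources.

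\begin{lemma}\label{basic}
Let $X,B,B',R$ be sources, and let $W$ be a subgroup of $V$.
\begin{itemize}
\item[(i)] $\iota(X;B+B')\leq\iota(X;B)$.
\item[(ii)] $\iota(X^{+n};B)\leq n\,\iota(X;B)$ and $\iota(X;X^{+n})\leq D/(n+1)$ for all $n\geq0$.
\item[(iii)] $\iota(X;R^{\wedge j})\leq j\,\iota(X;R)$ for all $j\geq1$.
\item[(iv)] $\H_W[X]\leq\iota(X;R)+\H_W[R]$.
\end{itemize}
\end{lemma}

\begin{proof}
After conditioning on the labels, (i) is the Kaimanovich--Vershik--Madiman inequality \cite[Lemma A.1]{ggmt}, that is, the data processing inequality $\I[X:X+B+B']\leq\I[X:X+B]$.

For (ii), write $\iota(X^{+n};B)=\sum_{i<n}\iota(X;B+X^{+i})$ and apply (i). Likewise, the numbers $\iota(X;X^{+i})$ for $0\leq i\leq n$ are non-increasing, and their sum is $\H[X^{+(n+1)}]\leq D$.

For (iii), condition on the labels of $X$ and of the copies $R_1,\dots,R_j$. Since $X$ is independent of the differences $R_i-R_1$, the left-hand side becomes $\I[X:(X+R_1,\dots,X+R_j)]$. The variables $X+R_i$ are conditionally independent given $X$, so this is at most $\sum_i\I[X:X+R_i]$. Now average over the labels.

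For (iv), let $U_W$ be uniform on $W$, so that $\H_W[Y]=\H[Y+U_W]-\log|W|$ for every source $Y$. Then
$$\H_W[X]\leq\H_W[X+R]=\iota(X;R+U_W)+\H_W[R],$$
and (i) finishes the proof.
\end{proof}

The hypothesis $mV=\{0\}$ enters only through the next inequality. In \cite[Proposition 4.1]{prs}, the expression $k\H[B+R]-m\H[B]-\H[B+R^{+k}]$ is used to control a Hellinger distance. Here it controls an increment.

\begin{proposition}\label{key}
For any sources $B,R$ one has
$$ m\,\H[B+R^{\wedge k}]+\H[B+R^{+k}]\leq k\,\H[B+R].$$
\end{proposition}

\begin{proof}
Condition on the labels of $B$ and of $k$ copies of $R$. It then suffices to show, for independent random variables $B,R_1,\dots,R_k$, that
\begin{equation}\label{key-eq}
m\,\H[B+R_1|\Delta]+\H[T]\leq\sum_{i=1}^k\H[B+R_i],
\end{equation}
where $\Delta\coloneqq(R_2-R_1,\dots,R_k-R_1)$ and $T\coloneqq B+R_1+\dots+R_k$.

Since $mR_i=0$, the variable
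$$ Y_i\coloneqq\sum_{l\neq i}R_l=\sum_{l\neq i}(R_l-R_i)$$
is a function of $\Delta$. Moreover $T-Y_i=B+R_i$, which is independent of $Y_i$. Hence
\begin{equation}\label{cond}
\H[T|\Delta]=\H[B+R_1|\Delta],\qquad\H[T|Y_i]=\H[B+R_i].
\end{equation}
Write $\vec R\coloneqq(R_1,\dots,R_k)$, and let $\vec R_{\neq i}$ be this tuple with its $i$th entry deleted. Take a variable $T'$, conditionally independent of $\vec R$ given $\Delta$, such that $(T',\Delta)$ has the law of $(T,\Delta)$. Han's inequality \cite{han} gives
$$\sum_{i=1}^k\H[\vec R_{\neq i}|T']\geq(k-1)\H[\vec R|T'].$$
Without the conditioning on $T'$ the two sides are equal, by independence. Subtracting, and using that $Y_i$ is a function both of $\Delta$ and of $\vec R_{\neq i}$, we obtain
$$\sum_{i=1}^k\I[T:Y_i]=\sum_{i=1}^k\I[T':Y_i]\leq\sum_{i=1}^k\I[T':\vec R_{\neq i}]\leq m\,\I[T':\vec R]=m\,\I[T:\Delta].$$
By \eqref{cond}, this rearranges to \eqref{key-eq}.
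\end{proof}

\section{From small increments to a subgroup}\label{subgroup-sec}

Both main theorems rest on the following statement. It says that a source which adds little entropy to $B$ is almost determined, after a few repeated observations, modulo a subgroup of controlled size.

\begin{theorem}[Extracting a subgroup]\label{core}
Let $\eps>0$ and $0<\eta\leq1/2$, and let $R,B$ be sources with $\iota(R;B)\leq\eps D$. Then there are a subgroup $W$ and a positive integer $j\ll\log^a(1/\eta)$ such that
$$\log|W|\leq\H[B]+12k\eps D\qquad\text{and}\qquad\H_W[R^{\wedge j}]\leq\eta D.$$
\end{theorem}

\subsection{First step: squaring the increment}

We combine Proposition \ref{key} with a telescoping sum, as in \cite[Section 3]{prs}.

\begin{lemma}\label{square}
Let $\tau,M>0$, and suppose that $\iota(R;B)\leq\tau$. Then there is a source $B'$ with
$$\H[B']\leq\H[B]+M\qquad\text{and}\qquad\iota(R^{\wedge k};B')\leq\frac{k\tau^2}{2M}.$$
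\end{lemma}

\begin{proof}
Put $B_l\coloneqq B+R^{+l}$ and $\delta_l\coloneqq\iota(R;B_l)$, so that $0\leq\delta_l\leq\tau$ by Lemma \ref{basic}(i). Apply Proposition \ref{key} to $B_l$, and subtract $k\H[B_l]$ from both sides. This gives
$$ m\,\iota(R^{\wedge k};B_l)\leq k\delta_l-\sum_{i=0}^m\delta_{l+i}=\sum_{i=1}^m(\delta_l-\delta_{l+i}).$$
Let $n\coloneqq\lceil M/\tau\rceil$. Summed over $0\leq l<n$, the right-hand side telescopes to at most $\sum_{i=1}^mi\tau=mk\tau/2$. Thus $\iota(R^{\wedge k};B_l)\leq k\tau/(2n)$ for some $l<n$. As $\H[B_l]\leq\H[B]+l\tau$ and $l\tau\leq M$, we may take $B'\coloneqq B_l$.
\end{proof}

\subsection{Second step: making the increment small}

\begin{lemma}\label{shrink}
Let $\tau>0$ and $0<\gamma\leq1/2$, and suppose that $\iota(R;B)\leq\tau$. Then there are a source $B'$ and a positive integer $j\ll\log^a(1/\gamma)$ with
$$\H[B']\leq\H[B]+4k\tau\qquad\text{and}\qquad\iota(R^{\wedge j};B')\leq\gamma\tau.$$
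\end{lemma}

\begin{proof}
Set $\tau_i\coloneqq2^{1-i-2^i}\tau$ and $M_i\coloneqq2^{1-i}k\tau$. Then
$$\tau_0=\tau,\qquad\frac{k\tau_i^2}{2M_i}=\tau_{i+1},\qquad\sum_{i\geq0}M_i=4k\tau.$$
So repeated use of Lemma \ref{square} yields sources $B^{(i)}$ with $\H[B^{(i)}]\leq\H[B]+4k\tau$ and $\iota(R^{\wedge k^i};B^{(i)})\leq\tau_i$. Take the least $i$ with $2^{1-2^i}\leq\gamma$. Then $2^i\ll\log(1/\gamma)$, and $j\coloneqq k^i=(2^i)^a$ is as required.
\end{proof}

\subsection{Third step: a chain of sources}

We now begin the proof of Theorem \ref{core}. Letting $\gamma\to0$ in Lemma \ref{shrink} would make $j$ unbounded. Instead, we alternate that lemma with taking sums.

Let $0<\theta\leq1/2$ be chosen below. Lemma \ref{shrink} provides $X_0\coloneqq R^{\wedge j}$, with $j\ll\log^a(1/\theta)$, and a source $B_0$ with $\H[B_0]\leq\H[B]+4k\eps D$, for which the case $l=0$ of
\begin{equation}\label{chain}
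\iota(X_l;B_l)\leq8^{-l}\theta\eps D
\end{equation}
holds. Given $X_l,B_l$ satisfying \eqref{chain}, let $R_l$ be the sum of $\lfloor4^l/\theta\rfloor$ copies of $X_l$. By Lemma \ref{basic}(ii),
$$\iota(R_l;B_l)\leq2^{-l}\eps D\qquad\text{and}\qquad\iota(X_l;R_l)\leq4^{-l}\theta D.$$
Apply Lemma \ref{shrink} to $R_l,B_l$ with $\tau=2^{-l}\eps D$ and $\gamma=4^{-l}\theta/8$. We obtain $X_{l+1}\coloneqq R_l^{\wedge j_l}$ and $B_{l+1}$ satisfying \eqref{chain} at $l+1$, where
$$ j_l\ll(l+\log(1/\theta))^a\qquad\text{and}\qquad\H[B_{l+1}]\leq\H[B_l]+2^{2-l}k\eps D.$$
In particular, for all $l$,
\begin{equation}\label{Bl}
\H[B_l]\leq\H[B]+12k\eps D.
\end{equation}
By Lemma \ref{basic}(iii),
$$\sum_{l\geq0}\iota(X_l;X_{l+1})\leq\sum_{l\geq0}j_l4^{-l}\theta D\ll\theta^{1/2}D.$$
Take $\theta\coloneqq c\eta^2$, with $c>0$ small in terms of $m$, so that this sum is at most $\eta D$. Then $j\ll\log^a(1/\eta)$, and Lemma \ref{basic}(iv) gives
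\begin{equation}\label{tie}
\H_W[R^{\wedge j}]\leq\eta D+\H_W[X_l]
\end{equation}
for every $l$ and every subgroup $W$.

\subsection{Final step: passing to the limit}

Both $\H[B_l]$ and $\iota(X_l;B_l)$ are averages over the label of $B_l$. Hence $B_l$ has a conditional law $\beta_l$ with
$$\H[\beta_l]+2^l\iota(X_l;\beta_l)\leq\H[B_l]+2^l\iota(X_l;B_l).$$
By \eqref{chain} and \eqref{Bl}, the right-hand side is at most $\H[B]+12k\eps D+o(1)$ as $l\to\infty$. In particular, $\iota(X_l;\beta_l)\to0$. Pass to a subsequence along which $\beta_l$ converges to a law $\beta$. The function $(\mu,\nu)\mapsto\H[\mu*\nu]-\H[\nu]$ is uniformly continuous on pairs of laws on $V$, so along this subsequence
$$\iota(X_l;\beta)\to0,\qquad\text{while}\qquad\H[\beta]\leq\H[B]+12k\eps D.$$

Let $W$ be the group of translations that preserve $\beta$. Then $\log|W|\leq\H[\beta]$, which is the first conclusion of the theorem. By strict concavity of entropy, $\H[\mu*\beta]=\H[\beta]$ forces $\mu$ to be supported on a coset of $W$. Compactness therefore gives, for each $\delta>0$, a constant $K$ (depending on $\delta$, $\beta$ and $V$) such that
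$$\H_W[\mu]\leq\delta+K(\H[\mu*\beta]-\H[\beta])$$
for all laws $\mu$. Averaging over the label of $X_l$, we see that $\H_W[X_l]\to0$ along the subsequence. The second conclusion now follows from \eqref{tie}, and Theorem \ref{core} is proved. \qed

\begin{corollary}[Growth dichotomy]\label{dich}
Let $0<\eps<1$, let $N\geq2$, and put $q\coloneqq\lfloor24k/\eps\rfloor$. For any source $R$, at least one of the following holds.
\begin{itemize}
\item[(i)] $\H[R^{+q}]\geq(1-\eps)D$.
\item[(ii)] There is a subgroup $W$ with $\log|V/W|\geq\eps D/2$ such that every source $X$ with $\iota(X;R)\leq D/N$ satisfies
$$\H_W[X]\ll\frac{\log^aN}{N}D.$$
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma \ref{basic}(ii), $\iota(R;R^{+q})\leq\eps D/(24k)$. Theorem \ref{core}, with $\eta=1/N$, supplies $W$ and $j\ll\log^aN$ with
$$\log|W|\leq\H[R^{+q}]+\eps D/2\qquad\text{and}\qquad\H_W[R^{\wedge j}]\leq D/N.$$
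If (i) fails, then $\log|V/W|\geq\eps D/2$. For $X$ as in (ii), Lemma \ref{basic}(iii) and (iv) give $\H_W[X]\leq(j+1)D/N$.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{general-sec}

We first explain how to use Theorem \ref{core} in the dual group. For non-empty $S,S'\subset V$, let $\Xi(S,S')$ be the $\widehat V$-valued random variable whose law $\nu$ is proportional to $|\widehat{1_S}\widehat{1_{S'}}|^2$. The zero frequency shows that the normalizing constant is at least $|S|^2|S'|^2$. As in \cite[(2.7)]{prs}, Jensen's inequality, Cauchy--Schwarz and Parseval then give
\begin{equation}\label{spec}
\H[\Xi(S,S')]\leq2\log\sum_\xi\sqrt{\nu(\xi)}\leq\log\frac{|V|}{|S|}+\log\frac{|V|}{|S'|}.
\end{equation}

The next lemma is a form of the duality between guessing and uniformity that is familiar in quantum information theory; compare \cite{krs}. We give a direct proof.

\begin{lemma}\label{decode}
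Let $\Xi_i=\Xi(S_i,S_i')$, $1\leq i\leq j$, be independent, and put
$$ T\coloneqq\sum_{i=1}^j(S_i+S_i'),\qquad\Delta\coloneqq(\Xi_2-\Xi_1,\dots,\Xi_j-\Xi_1).$$
Let $W$ be a subgroup of $\widehat V$, with annihilator $U\leq V$. Then $T$ has density at least $\exp(-\H[\pi_W(\Xi_1)|\Delta])$ in some coset of $U$.
\end{lemma}

\begin{proof}
Let $f(\Delta)$ be a most likely value of $\pi_W(\Xi_1)$ given $\Delta$, and extend $f$ arbitrarily to $\widehat V^{j-1}$. A law of entropy $h$ has an atom of mass at least $e^{-h}$, so Jensen's inequality gives
$$\rho\coloneqq\P(\pi_W(\Xi_1)=f(\Delta))\geq\exp(-\H[\pi_W(\Xi_1)|\Delta]).$$
Define
$$\Gamma\coloneqq\{(\xi_1,\dots,\xi_j)\in\widehat V^j:\pi_W(\xi_1)=f(\xi_2-\xi_1,\dots,\xi_j-\xi_1)\}.$$
This set is disjoint from $\Gamma+(\xi,\dots,\xi)$ whenever $\xi\notin W$.

On $\ell^2(V^j)$, let $P$ be the orthogonal projection onto the functions with Fourier support in $\Gamma$. For a function $\phi$ on $V$, let $M_\phi$ be multiplication by $\phi(x_1+\dots+x_j)$. The disjointness just noted gives $PM_{\chi_\xi}P=0$ for $\xi\notin W$. Expanding $1_T$ in characters, we conclude that $PM_{1_T}P=PM_\sigma P$, where $\sigma(x)$ is the density of $T$ in $x+U$.

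Let $\Psi$ be the unit vector proportional to $\prod_{i=1}^j(1_{S_i}*1_{S_i'})(x_i)$. Then $M_{1_T}\Psi=\Psi$, and $\|P\Psi\|^2=\rho$ by Parseval. Since $M_{1_T}$ is an orthogonal projection,
$$\rho\leq\|PM_{1_T}\|^2=\|PM_{1_T}P\|=\|PM_\sigma P\|\leq\max_x\sigma(x).\qedhere$$
\end{proof}

We turn to Theorem \ref{general}. The lower bound is \eqref{count}, applied in each quotient. For the upper bound we may assume that $\kappa$ is finite. Fix $\eps\coloneqq1/(48k)$, and let $N\coloneqq\lceil C\kappa\log^a(2\kappa)\rceil$, with $C$ large in terms of $m$.

Call a random variable \emph{admissible} if it is supported on a member of $\A$. Let $h(n)$ be the largest entropy of a sum of $n$ independent admissible variables. As $h(0)=0$ and $h(N)\leq D$, there is $n<N$ with $h(n+1)-h(n)\leq D/N$. Let $R$ be a sum attaining $h(n)$. Then $\iota(X;R)\leq D/N$ for every admissible $X$.

Suppose that alternative (ii) of Corollary \ref{dich} holds for $R$. Given $A\in\A$, take $X$ supported on $A$ with $\pi_W(X)$ uniform on $\pi_W(A)$. This shows that $\log|\pi_W(A)|\ll DN^{-1}\log^aN$ for every $A\in\A$. Hence $\kappa\gg N/\log^aN$, which is false when $C$ is large. So alternative (i) holds, and some sum $S$ of $O(N)$ members of $\A$ satisfies $|S|\geq|V|^{1-\eps}$.

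By \eqref{spec}, the variable $\Xi\coloneqq\Xi(S,S)$ has entropy at most $2\eps D$. Apply Theorem \ref{core} to $\Xi$ in the group $\widehat V$, with $B=0$ and $\eta=1/(2+2D)$. We obtain $W\leq\widehat V$ and $j\ll\log^a(2+D)$ with
$$\log|W|\leq24k\eps D=D/2\qquad\text{and}\qquad\H_W[\Xi^{\wedge j}]\leq1/2.$$
Let $U$ be the annihilator of $W$. By Lemma \ref{decode}, the sum of $2j$ copies of $S$ has density at least $e^{-1/2}>1/2$ in a coset of $U$. The sum of $4j$ copies therefore contains a whole coset of $U$.

We have shown that a sum of
$$ O\big(\kappa\log^a(2\kappa)\log^a(2+D)\big)$$
members of $\A$ contains a coset of a subgroup $U$ with $|V/U|=|W|\leq|V|^{1/2}$. To cover $V$, it suffices to add a sum that covers $V/U$. If this quotient is non-trivial, the image of $\A$ in it has quotient counting bound at most $\kappa$, so we can repeat the argument there. The logarithm of the order of the group at least halves each time, so there are $O(\log(2+D))$ rounds. This proves Theorem \ref{general}. \qed

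\section{Irreducible groups}\label{irred-sec}

It remains to prove Theorem \ref{irred}. Irreducibility is used through the following standard submodularity argument of Harder--Narasimhan type.

\begin{lemma}\label{stable}
Let $G$ act irreducibly on $V$, and let $X$ be a source with $\H_{gW}[X]=\H_W[X]$ for all $g\in G$ and all subspaces $W$. Then for all $W$,
$$\H_W[X]\geq\frac{\log|V/W|}{D}\H[X].$$
\end{lemma}

\begin{proof}
Let $F(W)$ be the left-hand side minus the right-hand side. The variables $\pi_W(X)$ and $\pi_{W'}(X)$ together determine $\pi_{W\cap W'}(X)$, and each of them determines $\pi_{W+W'}(X)$. Submodularity of entropy and the dimension formula thus give
$$ F(W\cap W')+F(W+W')\leq F(W)+F(W').$$
It follows that the sum of two minimizers of $F$ is a minimizer. The sum of all the minimizers is $G$-invariant, so it is $\{0\}$ or $V$. Since $F$ vanishes at both, its minimum is zero.
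\end{proof}

For part (i), let $X$ be the source $gY$ with label $g$, where $g\in G$ and $Y\in A$ are independent and uniform. It satisfies the hypothesis of Lemma \ref{stable}, and $\H[X]=D/L$. Let $N\coloneqq\lceil CL\log^a(2L)\rceil$ and $R\coloneqq X^{+N}$, so that $\iota(X;R)\leq D/N$ by Lemma \ref{basic}(ii). Alternative (ii) of Corollary \ref{dich} would give
$$\frac{\eps D}{2L}\leq\H_W[X]\ll\frac{\log^aN}{N}D,$$
which fails when $C$ is large in terms of $p$ and $\eps$. Hence, for all $n\geq qN$,
$$\E\log|g_1A+\dots+g_nA|\geq\H[X^{+n}]\geq(1-\eps)D.$$
This proves (i).

For part (ii), take $\eps\coloneqq1/(48k)$, and let $n_0\ll L\log^a(2L)$ be large enough for (i) to apply. Let $S,S'$ be independent copies of the random set $g_1A+\dots+g_{n_0}A$. Let $\Xi$ be the source $\Xi(S,S')$ on $\widehat V$, labelled by the $2n_0$ group elements involved. By \eqref{spec} and (i), $\H[\Xi]\leq2\eps D$. Theorem \ref{core}, with $B=0$ and $\eta=1/(400L_*)$, gives $W\leq\widehat V$ and $j\ll\log^a(2L_*)$ with
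$$\log|W|\leq D/2\qquad\text{and}\qquad\H_W[\Xi^{\wedge j}]\leq\frac{\log(t+1)}{400}.$$

Multiplying all the group elements in the labels on the left by a fixed $g\in G$ preserves their joint law, and transforms the conditional laws of the copies of $\Xi$ by the dual action of $g$. That action is irreducible, so Lemma \ref{stable} applies to $\Xi^{\wedge j}$ and shows that $\H[\Xi^{\wedge j}]\leq2\H_W[\Xi^{\wedge j}]$. Now condition on the group elements, apply Lemma \ref{decode} with the trivial subgroup of $\widehat V$, and average. For the random set $T\coloneqq g_1A+\dots+g_{2jn_0}A$, we obtain
\begin{equation}\label{deficit}
\E\log\frac{|V|}{|T|}\leq\frac{\log(t+1)}{200}.
\end{equation}

Let $T_1,T_2,T_3$ be independent copies of $T$, with densities $\alpha_1,\alpha_2,\alpha_3$. Since $6jn_0\ll L\log^a(2L)\log^a(2L_*)$, and further summands do no harm, it suffices to show that $T_1+T_2+T_3=V$ with probability at least $1/2$.

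If $t<100$, then \eqref{deficit} and Markov's inequality give $\P(\alpha_i\leq1/2)<0.04$. When $\alpha_1,\alpha_2>1/2$ we already have $T_1+T_2=V$, so the claim holds in this case.

Suppose that $t\geq100$. Then \eqref{deficit} and Markov's inequality give $\P(\alpha_i<t^{-1/6})<0.04$. The law of $T_3$ is $G$-invariant, so we may replace $T_3$ by $gT_3$, where $g\in G$ is uniform and independent of the three sets. Fix $T_1,T_2,T_3$ with all $\alpha_i\geq t^{-1/6}$, and let $\mu_1,\mu_2,\mu_{3,g}$ be the uniform laws on $T_1,T_2,gT_3$. The orbit of any $\xi\neq0$ has at least $t$ elements, so Parseval gives $\E_g|\widehat{\mu_{3,g}}(\xi)|^2\leq1/(\alpha_3t)$. By Cauchy--Schwarz and Parseval again,
$$\E_g\sum_{\xi\neq0}|\widehat{\mu_1}(\xi)\widehat{\mu_2}(\xi)\widehat{\mu_{3,g}}(\xi)|\leq(\alpha_1\alpha_2\alpha_3t)^{-1/2}\leq t^{-1/4}<0.32.$$
Whenever the sum over $\xi\neq0$ is less than $1$, Fourier inversion shows that $\mu_1*\mu_2*\mu_{3,g}$ is positive everywhere. The total probability of failure is therefore less than $3\cdot0.04+0.32<1/2$. This completes the proof of Theorem \ref{irred}. \qed

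\begin{thebibliography}{99}

\bibitem{cc} T. Cochrane and J. Cipra, \emph{Sum-product estimates applied to Waring's problem over finite fields}, Integers \textbf{12} (2012).

\bibitem{glps} N. Gill, N. Lifshitz, L. Pyber and E. Szab\'o, \emph{Initiating the proof of the Liebeck--Nikolov--Shalev conjecture}, preprint, 2024.

\bibitem{ggmt} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025).

\bibitem{han} T. S. Han, \emph{Nonnegative entropy measures of multivariate symmetric correlations}, Information and Control \textbf{36} (1978).

\bibitem{js} U. Jezernik and \v{S}. \v{S}penko, \emph{Additive diameters of group representations}, preprint, 2025.

\bibitem{krs} R. K\"onig, R. Renner and C. Schaffner, \emph{The operational meaning of min- and max-entropy}, IEEE Trans. Inform. Theory \textbf{55} (2009).

\bibitem{lmt} M. W. Liebeck, D. Macpherson and K. Tent, \emph{Primitive permutation groups of bounded orbital diameter}, Proc. London Math. Soc. \textbf{100} (2010).

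\bibitem{lns} M. W. Liebeck, N. Nikolov and A. Shalev, \emph{Product decompositions in finite simple groups}, Bull. London Math. Soc. \textbf{44} (2012).

\bibitem{ls} M. W. Liebeck and A. Shalev, \emph{Diameters of finite simple groups: sharp bounds and applications}, Ann. of Math. \textbf{154} (2001).

\bibitem{lif} N. Lifshitz, \emph{Completing the proof of the Liebeck--Nikolov--Shalev conjecture}, preprint, 2024.

\bibitem{ms} A. Mar\'oti and S. V. Skresanov, \emph{Bounds for the diameters of orbital graphs of affine groups}, Vietnam J. Math. \textbf{51} (2023).

\bibitem{prs} J. Polcyn, C. Reiher and T. Schoen, \emph{The last Schoen theorem}, arXiv:2612.02101.

\bibitem{rr} V. Reis and T. Rothvoss, \emph{The subspace flatness conjecture and faster integer programming}, arXiv:2303.14605.

\bibitem{sk} S. V. Skresanov, \emph{On a polynomial bound for the orbital diameter of primitive affine groups}, arXiv preprint.

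\end{thebibliography}

\end{document}
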